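\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{{\bf Large Minimal Obstructions to Matrix Partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric $m \times m$ matrix $M$ over $\{0,1,*\}$ defines a graph partition problem, and a {\em minimal $M$-obstruction} is a graph that has no such partition although all its proper induced subgraphs do. Feder, Hell, and Hochst\"attler (2007) bounded the size of minimal obstructions that are cographs by an exponential function of $m$, and it has remained open whether exponential size can occur. We prove that it can: up to polynomial factors, the largest size lies between $1.54^m$ and $3^m$, where the upper bound is also new. For bipartite graphs, we determine the largest size up to a factor of $O(m^2)$, showing that it grows like $\varphi^m$ for the golden ratio $\varphi$. This improves a bound of Feder, Hell, and Shklarsky (Discrete Appl. Math., 2014).
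\end{abstract}

\section{Introduction}

Many graph classes are defined by the existence of a vertex partition of a prescribed form. Such a class is closed under induced subgraphs, so it is described by the minimal graphs that lie outside it. For bipartite graphs, these are the odd cycles. For split graphs, whose vertices can be divided between one clique and one independent set, F\"oldes and Hammer~\cite{FoldesH77} showed that there are just three, namely $2K_2$, $C_4$, and $C_5$. When the list is finite, the size of its largest member measures how local the property is. It tells us how many vertices may have to be exhibited to demonstrate that a graph has no partition.

A common language for these problems was introduced by Feder, Hell, Klein, and Motwani~\cite{FHKM03}. It covers colorings, homomorphisms, and partitions into given numbers of cliques and independent sets (see~\cite{Hell14} for a survey). We write $[m]=\{1,\ldots,m\}$.

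\begin{definition}\label{def:partition}
Let $M$ be a symmetric $m \times m$ matrix over $\{0,1,*\}$. An {\em $M$-partition} of a graph $G=(V,E)$ is a function $f: V \to [m]$ such that every two distinct vertices $u,v$ are adjacent if $M(f(u),f(v))=1$ and non-adjacent if $M(f(u),f(v))=0$. A graph with no $M$-partition is an {\em $M$-obstruction}. It is {\em minimal} if all its proper induced subgraphs have $M$-partitions.
\end{definition}

We refer to the elements of $[m]$ as {\em parts}. A matrix with a $*$ on its diagonal has no obstructions, so we assume throughout that every part $i$ is either an {\em independent part}, with $M(i,i)=0$, or a {\em clique part}, with $M(i,i)=1$.

As the odd cycles show, minimal obstructions can be arbitrarily large. Within some graph classes, however, their size is bounded in terms of $m$ alone. This is the case for cographs~\cite{Damaschke90,FHH07} and for split, bipartite, and co-bipartite graphs~\cite{FHS14}. For split graphs, Feder, Hell, and Shklarsky~\cite{FHS14} showed that the largest size is $2^m$ up to polynomial factors. This paper addresses the other classes.

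\subsection{Cographs}

A {\em cograph} is a graph that can be built from single vertices by disjoint unions and joins~\cite{CLS81}. Let $c(m)$ denote the largest number of vertices in a cograph that is a minimal $M$-obstruction for some $m \times m$ matrix $M$.

This quantity was studied by Feder, Hell, and Hochst\"attler~\cite{FHH07}. They showed that if each vertex comes with a list of permitted parts, then minimal obstructions can have size of order $m!$, whereas without lists, $c(m) = O(8^m/\sqrt{m})$. The largest examples without lists, to our knowledge, have had quadratic size. For instance, the disjoint union of $\ell+1$ copies of $K_{k+1}$ is a minimal obstruction to a partition into $k$ independent sets and $\ell$ cliques. It was pointed out in~\cite[Section~1]{FHS14} that the existence of exponentially large minimal obstructions had not been established in this setting. The split graphs constructed there contain induced paths on four vertices and thus are not cographs.

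Our main result settles the question, showing that $c(m) = 2^{\Theta(m)}$, and reduces the base of the upper bound from $8$ to $3$.

\begin{theorem}\label{thm:cographs}
Let $\lambda = 1.5436\ldots$ be the positive root of $x^4=x^3+2$. For every positive integer $m$,
\[ \frac{\lambda^{m-4}}{m} \leq c(m) \leq 8(m+1)^6 \cdot 3^m. \]
\end{theorem}

The lower bound uses explicit graphs and matrices of a simple form. The graphs are trivially perfect, that is, they are built by disjoint unions and additions of universal vertices. The matrices ask for a partition into independent sets and cliques, with edges forbidden between certain independent sets and certain cliques according to a staircase pattern.

\subsection{Bipartite Graphs}

Let $b(m)$ denote the largest number of vertices in a bipartite graph that is a minimal $M$-obstruction for some $m \times m$ matrix $M$. It was proved in~\cite[Section~4]{FHS14} that if $M$ has $k$ independent parts and $\ell$ clique parts, then such a graph has at most $4^{\ell}(k+\ell)(2\ell+3)$ vertices, so $b(m) = O(m^2 \cdot 4^m)$. We determine the exact exponential growth rate of $b(m)$.

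\begin{theorem}\label{thm:bipartite}
For $\varphi = (1+\sqrt{5})/2$, it holds that $b(m) = \Omega(\varphi^m)$ and $b(m) = O(m^2 \cdot \varphi^m)$.
\end{theorem}

Complementing a graph and exchanging the entries $0$ and $1$ of the matrix preserves all partitions. Hence Theorem~\ref{thm:bipartite} applies to co-bipartite graphs as well.

\subsection{Outline}
The two bounds of Theorem~\ref{thm:cographs} are proved in Section~\ref{sec:cographs}, and those of Theorem~\ref{thm:bipartite} in Section~\ref{sec:bipartite}. Section~\ref{sec:conclude} lists the gaps that remain.

\section{Cographs}\label{sec:cographs}

Call a vertex $v$ of an $M$-obstruction $G$ {\em essential} if $G-v$ has an $M$-partition. Both of our lower bounds use the following observation.

\begin{lemma}\label{lemma:essential}
Every $M$-obstruction $G$ has an induced subgraph that is a minimal $M$-obstruction and contains all essential vertices of $G$.
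\end{lemma}

\begin{proof}
Take a smallest induced subgraph of $G$ with no $M$-partition. If it missed an essential vertex $v$, it would inherit an $M$-partition from $G-v$.
\end{proof}

Two disjoint vertex sets are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. Note that an $M$-partition cannot use the same clique part in two anticomplete sets.

\subsection{The Lower Bound}

\paragraph*{The graphs.}
We define a graph $T_h$ for every $h \geq 0$. Let $T_0=K_1$ and $T_1=K_2$, and in each of them designate one vertex as the {\em root}. For $h \geq 2$, the graph $T_h$ is obtained from the disjoint union of one copy of $T_{h-1}$ and two copies of $T_{h-2}$ by adding a root adjacent to all other vertices. We call the copy of $T_{h-1}$ the {\em long branch} and the copies of $T_{h-2}$ the {\em short branches}. Every $T_h$ is a cograph.

The {\em spine} of $T_1$ consists of both its vertices, and the spine of $T_h$ for $h \geq 2$ consists of the root and the spine of the long branch. The following properties are immediate by induction.
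\begin{enumerate}
  \item[(T1)] The graph $T_h$ is $(h+1)$-colorable, and becomes $h$-colorable once its root is removed.
  \item[(T2)] For $h \geq 1$, the spine of $T_h$ is a clique, and its removal leaves an $(h-1)$-colorable graph.
\end{enumerate}

We also assign a {\em cost} to each vertex of $T_h$. For $h \leq 1$, all vertices have cost $0$. For $h \geq 2$, the root has cost $0$, a vertex of the long branch keeps its cost from $T_{h-1}$, and a vertex of a short branch has its cost from $T_{h-2}$ increased by $1$.

\paragraph*{The matrices.}
For integers $y \geq 0$ and $k > 2y$, we define a matrix $M_{k,y}$ with $k+2y$ parts. It has $k$ independent parts $c_1,\ldots,c_k$, called {\em colors}, and two clique parts $q_j,q'_j$ for each $j \in [y]$. The entries between $c_i$ and the parts $q_j,q'_j$ are $0$ if $i>k-2j$. All other off-diagonal entries are $*$. Two distinct parts are {\em compatible} if their entry is $*$, so $q_j$ and $q'_j$ are compatible with exactly the first $k-2j$ colors.

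We first show that $T_k$ cannot be partitioned.

\begin{lemma}\label{lemma:no}
The graph $T_k$ is an $M_{k,y}$-obstruction.
\end{lemma}

\begin{proof}
Call a set $S$ of parts {\em $h$-weak} if it contains at most $h$ colors, and its clique parts can be assigned positive integer {\em levels}, with at most two parts per level, so that a part of level $i$ is compatible with at most $h-2i$ colors of $S$. The set of all parts is $k$-weak. It thus suffices to prove, by induction on $h$, that no $M_{k,y}$-partition of $T_h$ takes all its values in an $h$-weak set.

For $h \leq 1$, the number $h-2i$ is negative for every level $i$. An $h$-weak set then consists of at most $h$ colors and no clique parts, which does not suffice for $T_h=K_{h+1}$.

Let $h \geq 2$, and suppose that $f$ is an $M_{k,y}$-partition of $T_h$ with values in an $h$-weak set $S$. Assume first that $f$ maps the root to a color $c$, and let $S'$ be the set of parts used on the long branch. Since the root is adjacent to all other vertices, $S'$ does not contain $c$, and every clique part of $S'$ is compatible with $c$. Hence $S'$ contains at most $h-1$ colors, and a part of level $i$ in $S'$ is compatible with at most $h-1-2i$ of them. So $S'$ is $(h-1)$-weak, contradicting the induction hypothesis.

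Assume now that $f$ maps the root to a clique part. Every color used by $f$ is compatible with this part, so $f$ uses at most $h-2$ colors. The three branches are pairwise anticomplete, so each clique part appears in at most one of them. As there are at most two parts of level $1$, some branch uses none. Let $S'$ be the set of parts used on that branch. A clique part of $S'$ has level $i \geq 2$ and is compatible with at most $h-2i = (h-2)-2(i-1)$ colors of $S'$. Lowering all levels by $1$ shows that $S'$ is $(h-2)$-weak. Every branch contains an induced copy of $T_{h-2}$, so we again contradict the induction hypothesis.
\end{proof}

The next lemma supplies the essential vertices.

\begin{lemma}\label{lemma:yes}
For every vertex $v$ of $T_k$ of cost at most $y$, the graph $T_k-v$ has an $M_{k,y}$-partition.
\end{lemma}

\begin{proof}
For integers $a \geq 0$ and $0 \leq j \leq y$ such that $h=k-a-2j$ is non-negative, define
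\[ S(a,j) = \{c_i \mid a < i \leq k-2j\} \cup \{q_i,q'_i \mid j < i \leq y \mbox{ and } a \leq k-2i\}. \]
This set contains exactly $h$ colors. We prove by induction on $h$ that for every vertex $v$ of $T_h$ of cost at most $y-j$, the graph $T_h-v$ has an $M_{k,y}$-partition with values in $S(a,j)$. The lemma is the case $a=j=0$.

If $h \leq 1$ or $v$ is the root, then $T_h-v$ is $h$-colorable, and the colors of $S(a,j)$ suffice. Otherwise, $h \geq 2$ and $v$ lies in a branch. The matrix has no $1$ off its diagonal. Therefore, partitions of the three branches can be combined whenever no clique part is used in two of them, and only the pairs involving the root remain to be checked.

Suppose that $v$ lies in the long branch. Partition this branch, without $v$, using the induction hypothesis for $S(a+1,j) \subseteq S(a,j)$. By (T1), the short branches can be properly colored with the $h-1$ colors of $S(a+1,j)$. Map the root to $c_{a+1}$. This color is not in $S(a+1,j)$ and is compatible with every part of it, so we obtain a valid partition.

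Suppose next that $v$ lies in a short branch. Its cost is positive, so $j<y$. Since $k-2(j+1)=a+h-2 \geq a$, the parts $q=q_{j+1}$ and $q'=q'_{j+1}$ belong to $S(a,j)$. They are not in $S(a,j+1)$ and are compatible with each other and with every part of $S(a,j+1)$. We proceed as follows.
\begin{itemize}
  \item Partition the branch of $v$, without $v$, using the induction hypothesis for $S(a,j+1) \subseteq S(a,j)$.
  \item Map the spine of $T_h$, which includes the root, to $q$. By (T2) applied to $T_{h-1}$, the rest of the long branch can be properly colored with the $h-2$ colors of $S(a,j+1)$.
  \item Map the root of the other short branch to $q'$. By (T1) applied to $T_{h-2}$, the rest of this branch can be properly colored with the same $h-2$ colors.
\end{itemize}
No clique part is used in two branches, the vertices mapped to $q$ form a clique, and $q$ and $q'$ are compatible with all other parts in use. The partition is therefore valid.
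\end{proof}

We can now derive the lower bound of Theorem~\ref{thm:cographs}.

\begin{proposition}\label{prop:lower}
For every positive integer $m$, it holds that $c(m) \geq \lambda^{m-4}/m$.
\end{proposition}

\begin{proof}
Let $a,y \geq 0$ satisfy $a+4y=m-1$, and put $k=a+2y+1$, so that $M_{k,y}$ has $m$ parts. Starting from $T_k$, repeatedly pass to a branch, taking $a$ long branches and $y$ short ones in any order. Every such sequence ends at a copy of $T_1$, whose vertices have cost $y$ in $T_k$, and different sequences end at disjoint copies. Lemmas~\ref{lemma:essential},~\ref{lemma:no}, and~\ref{lemma:yes} thus give
\[ c(m) \geq 2^y \binom{a+y}{y}. \]

Let $w(n)$ be the sum of $2^y \binom{a+y}{y}$ over all $a,y \geq 0$ with $a+4y=n$. It counts the sequences of steps of total length $n$, with one kind of step of length $1$ and two kinds of length $4$. Hence $w(n)=1$ for $0 \leq n \leq 3$, and $w(n)=w(n-1)+2w(n-4)$ for $n \geq 4$. By induction, $w(n) \geq \lambda^{n-3}$. The sum $w(m-1)$ has at most $m$ terms, so one of them is at least $\lambda^{m-4}/m$.
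\end{proof}

\subsection{The Upper Bound}

The plan of the proof follows~\cite{FHH07}: we treat separately the pieces of the cograph that have small clique number or small independence number, and we track which sets of parts suffice for the remaining pieces. The improvement comes from Lemma~\ref{lemma:small}, which bounds the contribution of a piece in terms of the number of parts actually used on it.

Throughout this subsection, fix an $m \times m$ matrix $M$ and a cograph $G=(V,E)$ that is a minimal $M$-obstruction. For every $v \in V$, fix an $M$-partition $f_v$ of $G-v$. For $X \subseteq V$, let $\omega(X)$ and $\alpha(X)$ denote the clique number and the independence number of $G[X]$.

We use two standard facts~\cite{CLS81}. First, cographs are perfect. Second, $G$ has a {\em cotree}. This is a rooted tree whose nodes are subsets of $V$, with $V$ at the root and the singletons at the leaves, in which every internal node is partitioned by its two or more children. An internal node is either a {\em union node}, whose children are pairwise anticomplete, or a {\em join node}, whose children are pairwise complete, and the two kinds alternate along every path from the root. If $X$ is a node, or a union of children of one node, then every vertex outside $X$ is adjacent to all of $X$ or to none of it.

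We say that a set $S \subseteq [m]$ {\em fits} a node $X$ if $G[X]$ has an $M$-partition with values in $S$.

\begin{lemma}\label{lemma:fit}
For every node $X$ and every $v \in X$, the set $f_v(X \setminus \{v\})$ does not fit $X$.
\end{lemma}

\begin{proof}
Otherwise, use a partition with values in this set on $X$, and use $f_v$ elsewhere. For $u \in X$, there is a vertex $u' \in X \setminus \{v\}$ such that $f_v(u')$ is the new part of $u$. Every $z \notin X$ has the same adjacency to $u$ as to $u'$, so the pair $u,z$ respects $M$. We get an $M$-partition of $G$, a contradiction.
\end{proof}

A {\em side node} of a vertex $v$ is a node that does not contain $v$ and whose parent is a union node containing $v$. The side nodes of $v$ are pairwise anticomplete. A side node $Z$ of $v$ is {\em rigid} if $M(i,j)=1$ for some $i,j \in f_v(Z)$, possibly equal, and is {\em loose} otherwise.

\begin{lemma}\label{lemma:side}
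Let $Z$ be a side node of $v$, and let $X$ be the sibling of $Z$ that contains $v$.
\begin{enumerate}
  \item\label{itm:rigid} If $Z$ is rigid, then some part of $f_v(Z)$ is not used by $f_v$ on any other side node of $v$.
  \item\label{itm:loose} If $Z$ is loose, then $|f_v(Z)| \geq \omega(Z)$ and $\omega(Z) < \omega(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{itm:rigid}, take $i,j \in f_v(Z)$ with $M(i,j)=1$. A vertex outside $Z$ that is mapped to $i$ has a neighbor in $Z$, so it lies in no side node of $v$.

For Item~\ref{itm:loose}, all parts of $f_v(Z)$ are independent, so a largest clique of $Z$ is mapped to a set $P$ of $\omega(Z)$ distinct parts. The entry between two distinct parts of $P$ is not $0$, as they are used on adjacent vertices, and is not $1$, as $Z$ is loose. Suppose that $\omega(X) \leq \omega(Z)$. Since $G$ is perfect, $G[X]$ has a proper coloring with values in $P$, and this is an $M$-partition of $G[X]$. Extend it by $f_v$ outside $X$. The pairs between $X$ and $Z$ respect $M$, because they are non-adjacent and $Z$ is loose. So do the pairs between $X$ and a vertex $z \notin X \cup Z$, because $z$ has the same adjacency to all of $X \cup Z$ and $P \subseteq f_v(Z)$. We again get an $M$-partition of $G$, a contradiction.
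\end{proof}

It follows that {\em every node has at most $m+1$ children}. Indeed, for a union node, pick $v$ in a child with the smallest clique number. All other children are rigid by Item~\ref{itm:loose}, so there are at most $m$ of them by Item~\ref{itm:rigid}. For join nodes, complement $G$ and exchange $0$ and $1$ in $M$.

\begin{lemma}\label{lemma:small}
Let $X$ be a node with $\omega(X) \leq m$ or $\alpha(X) \leq m$, and let $S \subseteq [m]$. The number of vertices $v \in X$ with $f_v(X \setminus \{v\}) \subseteq S$ is at most $4(m+1)^3 \cdot 2^{|S|}$.
\end{lemma}

\begin{proof}
By complementation, we may assume that $\omega(X) \leq m$. Consider a vertex $v$ as in the statement, and let $X=X_0,X_1,\ldots,X_D=\{v\}$ be the path to it in the cotree. We call the move from $X_{t-1}$ to $X_t$ step $t$. It is a union step or a join step according to the kind of $X_{t-1}$. The clique number never increases along the path and strictly decreases in every join step. In particular, the union nodes on the path have distinct clique numbers, and $D \leq 2m-1$.

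Among the side nodes of $v$ that are contained in $X$, let $r$ be the number of rigid ones, and let $\tau$ be the largest clique number of a loose one, with $\tau=0$ if there is none. By Lemma~\ref{lemma:side},
\begin{equation}\label{eq:budget}
r+\tau \leq |S|.
\end{equation}
Let $d$ be the number of indices $t \in [D]$ with $\omega(X_t)>\tau$. These are the indices $1,\ldots,d$. We call $(\tau,d)$ the {\em type} of $v$, and note that there are at most $2m(m+1)$ types.

Fix a type $(\tau,d)$, and fix an ordering of the children of each union node by non-increasing clique number. Consider the random walk that starts at $X$, stops upon reaching a leaf, and performs step $t$ from an internal node $Y$ as follows.
\begin{itemize}
  \item If $Y$ is a join node, it moves to a child $Z$ with probability $\omega(Z)/\omega(Y)$.
  \item If $Y$ is a union node and $t \leq d$, it moves to a uniformly chosen child with clique number exceeding $\tau$, and halts if there is none.
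  \item If $Y$ is a union node and $t>d$, it moves to the $i$th child with probability $2^{-i}$, and halts with the remaining probability.
\end{itemize}

We bound from below the probability that the walk reaches a given vertex $v$ of this type. The join steps together contribute a factor of at least
\[ \prod_{t=1}^{D} \frac{\omega(X_t)}{\omega(X_{t-1})} = \frac{1}{\omega(X)} \geq \frac{1}{m}. \]
For a union step $t$, let $r_t$ be the number of siblings of $X_t$ that are rigid side nodes of $v$. These numbers sum to $r$. If $t \leq d$, then $\omega(X_t)>\tau$, and every sibling of $X_t$ with clique number exceeding $\tau$ is rigid by the choice of $\tau$. The step thus contributes at least $1/(r_t+1) \geq 2^{-r_t}$. If $t>d$, then every sibling preceding $X_t$ is rigid by Lemma~\ref{lemma:side}, so the step contributes at least $2^{-r_t-1}$.

For $t \geq d+2$ we have $\omega(X_{t-1}) \leq \tau$, so at most $\tau+1$ union steps satisfy $t>d$. Using~\eqref{eq:budget}, the walk reaches $v$ with probability at least
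\[ \frac{2^{-r-\tau-1}}{m} \geq \frac{1}{2m \cdot 2^{|S|}}. \]
These events are disjoint for distinct vertices, so each type is shared by at most $2m \cdot 2^{|S|}$ vertices. Summing over the types proves the lemma.
\end{proof}

Call a node $X$ {\em big} if $\omega(X)>m$ and $\alpha(X)>m$. Every ancestor of a big node is big, and no leaf is. A big node is {\em minimal} if none of its children is big.

\begin{lemma}\label{lemma:big}
There are at most $(m+1)^2$ minimal big nodes.
\end{lemma}

\begin{proof}
Any two minimal big nodes are disjoint and are either complete or anticomplete. Suppose that $m+2$ of them are pairwise anticomplete, and pick $v$ in one. Each of the other $m+1$ contains a clique on $m+1$ vertices, two of which are mapped by $f_v$ to the same part, necessarily a clique part. This gives $m+1$ distinct clique parts, which is impossible. By complementation, no $m+2$ minimal big nodes are pairwise complete. Choosing one vertex from each minimal big node, we obtain an induced subgraph whose clique number and independence number are at most $m+1$. Being perfect, it has at most $(m+1)^2$ vertices.
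\end{proof}

\subsection{Proof of Theorem~\ref{thm:cographs}}

\begin{proof}[Proof of Theorem~\ref{thm:cographs}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, keep the notation of the previous subsection. If $V$ is not big, apply Lemma~\ref{lemma:small} with $X=V$ and $S=[m]$. Otherwise, for every $v \in V$, let $Y_v$ be the smallest big node containing $v$, let $X_v$ be the child of $Y_v$ containing $v$, and put $S_v = f_v(Y_v \setminus \{v\})$.

Fix $S \subseteq [m]$. We claim that the vertices $v$ with $S_v=S$ give rise to at most $2(m+1)^2$ distinct nodes $Y_v$. By Lemma~\ref{lemma:big}, at most $(m+1)^2$ of these are minimal big nodes. If $Y_v$ is not minimal, then it has a big child $Y'$, which does not contain $v$. The partition $f_v$ shows that $S$ fits $Y'$ and all its descendants, whereas $S$ does not fit $Y_v$ by Lemma~\ref{lemma:fit}. Hence, for a minimal big node $W \subseteq Y'$, the node $Y_v$ is the smallest ancestor of $W$ that $S$ does not fit. It is thus determined by $W$ and $S$, and the claim follows from Lemma~\ref{lemma:big}.

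Given $Y_v$, there are at most $m+1$ options for $X_v$. This node is not big, and $f_v(X_v \setminus \{v\}) \subseteq S$, so Lemma~\ref{lemma:small} bounds the number of options for $v$. Altogether,
\[ |V| \leq \sum_{S \subseteq [m]} 2(m+1)^2 \cdot (m+1) \cdot 4(m+1)^3 \cdot 2^{|S|} = 8(m+1)^6 \cdot 3^m. \qedhere \]
\end{proof}

\section{Bipartite Graphs}\label{sec:bipartite}

This section proves Theorem~\ref{thm:bipartite}, starting with the construction. As in the split obstructions of~\cite[Section~3]{FHS14}, the neighborhoods on one side range over all subsets of a given size.

\begin{proposition}\label{prop:bip_lower}
For all integers $k$ and $\ell$ with $2 \leq k < \ell$, it holds that $b(k+\ell) \geq (k+1)\binom{\ell}{k}$.
\end{proposition}

\begin{proof}
Let $M$ have independent parts $p_1,\ldots,p_k$ and clique parts $q_1,\ldots,q_\ell$. All entries between independent parts are $0$, as is the entry between $p_i$ and $q_i$ for each $i \in [k]$. All other off-diagonal entries are $*$. Let $G$ be the bipartite graph with sides $Z$ and $U$, where $|Z|=\ell$ and $U$ consists of $k+1$ vertices with neighborhood $N$ for every $k$-subset $N$ of $Z$.

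Suppose that $G$ has an $M$-partition. Every vertex of $Z$ has $(k+1)\binom{\ell-1}{k-1} > \ell$ neighbors. They are pairwise non-adjacent, so one of them lies in an independent part, which forces the vertex itself into a clique part. Since $Z$ is an independent set, every clique part contains exactly one vertex of $Z$. Let $N$ be the set of those in $q_1,\ldots,q_k$. A vertex with neighborhood $N$ cannot lie in any $p_i$, as it has a neighbor in $q_i$. It cannot lie in $q_j$ for $j>k$, as it has a non-neighbor there. The $k+1$ pairwise non-adjacent vertices with neighborhood $N$ must therefore lie in $k$ clique parts, a contradiction.

We next show that every $u \in U$ is essential. Let $N=\{z_1,\ldots,z_k\}$ be its neighborhood, and write $Z=\{z_1,\ldots,z_\ell\}$. Map $z_j$ to $q_j$ for every $j \in [\ell]$, and map the other $k$ vertices with neighborhood $N$ bijectively to $q_1,\ldots,q_k$. Every remaining vertex of $U \setminus \{u\}$ is non-adjacent to $z_i$ for some $i \in [k]$, and we map it to $p_i$. This is an $M$-partition of $G-u$, so Lemma~\ref{lemma:essential} completes the proof.
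\end{proof}

For the upper bound, we group the vertices according to one fixed partition, as in~\cite{FHS14}. We then show that each vertex is separated from nearly all members of its group by its adjacency to just $k$ vertices. The final count adapts a linear independence argument of Aharoni and Holzman for irredundant families of subcubes (see~\cite[Proposition~2]{Ellis11}).

\begin{proposition}\label{prop:bip_upper}
If $M$ has $k$ independent parts and $\ell$ clique parts, then the number of vertices in a bipartite minimal $M$-obstruction is at most
\[ 2\ell+1+2k(\ell+1) \sum_{i=0}^{k}\binom{\ell+1}{i}. \]
\end{proposition}

\begin{proof}
Let $G$ be such an obstruction, and fix a bipartition of it. No entry between two independent parts is $*$, since otherwise every bipartite graph would have an $M$-partition. For every vertex $v$, fix an $M$-partition $f_v$ of $G-v$.

Pick a vertex $v_0$, and let $Q$ consist of $v_0$ and the vertices that $f_{v_0}$ maps to clique parts. A clique contains at most one vertex from each side, so $|Q| \leq 2\ell+1$, and each side contains at most $\ell+1$ vertices of $Q$. Divide the vertices outside $Q$ into at most $2k$ groups according to their side and their part under $f_{v_0}$. Let $\Gamma$ be a group, and let $R$ be the set of vertices of $Q$ on the side opposite to $\Gamma$. As the entries between independent parts are $0$ or $1$, all vertices of $\Gamma$ have the same neighbors outside $R$. It suffices to show that $|\Gamma| \leq (\ell+1) \sum_{i=0}^{k}\binom{\ell+1}{i}$.

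Let $x \in \Gamma$. For every independent part $p$, mapping $x$ to $p$ does not extend $f_x$ to an $M$-partition of $G$. Hence there is a vertex $z_p \neq x$ whose adjacency to $x$ violates the entry $M(p,f_x(z_p))$. Let $W_x$ be the set of those vertices $z_p$ that lie in $R$, so that $|W_x| \leq k$.

Consider a vertex $x' \in \Gamma \setminus \{x\}$ that $f_x$ maps to an independent part $p$. We have $z_p \neq x'$, because $M(p,p)=0$ and $x$ is not adjacent to $x'$. The pair $x',z_p$ respects the entry that the pair $x,z_p$ violates, so $z_p$ is adjacent to exactly one of $x$ and $x'$. It follows that $z_p \in R$, and thus $z_p \in W_x$. At most $\ell$ vertices of the independent set $\Gamma$ are mapped by $f_x$ to clique parts. Consequently, at most $\ell+1$ vertices of $\Gamma$, including $x$, have the same neighbors in $W_x$ as $x$.

For $z \in R$, let $a_z: \Gamma \to \{0,1\}$ indicate adjacency to $z$. For $x \in \Gamma$, define a real function on $\Gamma$ by
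\[ P_x = \prod_{z \in W_x :\, a_z(x)=1} a_z \cdot \prod_{z \in W_x :\, a_z(x)=0} (1-a_z). \]
We have shown that $P_x(x)=1$ and that $P_x$ is nonzero on at most $\ell+1$ vertices. We can therefore greedily choose $x_1,\ldots,x_t \in \Gamma$ with $t \geq |\Gamma|/(\ell+1)$, such that $P_{x_i}(x_j)=0$ whenever $i<j$. The functions $P_{x_1},\ldots,P_{x_t}$ are linearly independent, and they lie in the span of the products of at most $k$ of the functions $a_z$ with distinct $z \in R$. Since $|R| \leq \ell+1$, we get $t \leq \sum_{i=0}^{k}\binom{\ell+1}{i}$, which gives the required bound on $|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
For $k+\ell=m$, the identity $1+1/\varphi=\varphi$ gives
\[ \sum_{i=0}^{k}\binom{\ell+1}{i} \leq \sum_{i=0}^{\ell+1}\binom{\ell+1}{i}\varphi^{k-i} = \varphi^k (1+1/\varphi)^{\ell+1} = \varphi^{m+1}, \]
so the upper bound follows from Proposition~\ref{prop:bip_upper}.

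For the lower bound, let $m$ be large. The sum $\sum_{k=0}^{\lfloor m/2 \rfloor}\binom{m-k}{k}$ is the Fibonacci number $F_{m+1} \geq \varphi^{m-1}$, so some $k$ satisfies $\binom{m-k}{k} \geq \varphi^{m-1}/m$. This forces $k<m-k$. It also forces $k>m/10$, since otherwise $\binom{m-k}{k} \leq (10e)^{m/10} < 1.4^m$. Proposition~\ref{prop:bip_lower} with $\ell=m-k$ now yields $b(m) \geq \varphi^{m-1}/10$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Together with~\cite{FHS14}, our results show that the largest minimal obstructions have size $2^{\Theta(m)}$ among cographs, split graphs, bipartite graphs, and co-bipartite graphs. The base of the exponent is $2$ for split graphs and $\varphi$ for bipartite and co-bipartite graphs. For cographs, we have not determined the base: Theorem~\ref{thm:cographs} leaves a gap between $\lambda$ and $3$, and we do not expect either bound to be tight.

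The cographs behind our lower bound have clique number at most $m+1$. For minimal obstructions with clique number at most $m$, Lemma~\ref{lemma:small} gives the stronger upper bound $O(m^3 \cdot 2^m)$. A first step toward closing the gap would be to decide whether cographs with both large cliques and large independent sets can exceed it.

\end{document}
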